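# Two commuting pointers: a short proof for the domino problem on geometric tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Hellouin de Menibus, Lutfalla and Vanier: the domino problem is $\Pi^0_1$-hard on every non-empty set of tilings of the plane with finite local complexity. Each tile is labelled with a letter and two pointers to nearby tiles. The local rules ask only that the pointers commute and that the letters match along them. No grid has to be drawn inside the tiles or recovered from them, and no quasi-isometry has to be encoded.

## 1 Introduction

The classical domino problem asks whether the cells of the square grid can be coloured so as to avoid a given finite list of patterns. The question also makes sense when the grid is replaced by a tiling by other shapes, or by a set $X$ of such tilings. The geometry is then fixed, and the input consists of the colours and the forbidden patterns.

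Berger [4] proved undecidability for the square grid, and Hellouin de Menibus, Lutfalla and Noûs [7] proved it for subshifts of rhombus tilings. Hellouin de Menibus, Lutfalla and Vanier [8] then treated every non-empty set of tilings by topological disks with finite local complexity (FLC). They cut the shapes into small cells and use three families of forbidden patterns to arrange these cells into an approximate grid carrying a valid colouring. This grid has to be placed in general position in one direction of the proof, and rebuilt by induction, with control of its drift, in the other. Barbieri and Bitar [2] obtained undecidability for FLC tilings in all dimensions $d\ge 2$ by another route. They extend Cohen's quasi-isometry invariance theorem [6] from groups to structures called blueprints, and show that FLC tiling spaces are described by finitely presented blueprints.

In this article we prove the theorem of [8], under the same hypotheses, by a direct reduction based on two observations.

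- Two commuting maps from a non-empty coloured set to itself are enough to read off a colouring of $\mathbb N^2$. They need not be injective or resemble translations, so the rules do not have to enforce any geometry.
- Every tiling carries two such maps: round the position of a tile to a lattice point, take one lattice step east or north, and pick a tile that contains the new lattice point.

Storing moves as pointers in the labels, and checking their relations locally, is Jeandel's method for translation-like actions on groups [9], which builds on work of Ballier and Stein [1]. Our contribution is the second observation, which lets this method be used on arbitrary FLC tilings. Section 3.4 gives a more detailed comparison.

Section 2 fixes the definitions, and Section 3 contains the reduction and its proof.

## 2 Definitions and settings

We use the maximum norm on $\mathbb R^2$, so the closed ball $B(x,r)$ is a square. We write $e_1=(1,0)$ and $e_2=(0,1)$. Hardness refers to computable many-one reductions, and $\Pi^0_1$ is the class of co-recursively enumerable problems.

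### 2.1 Symbolic tilings

**Definition 1** (Classical domino problem). An instance consists of a finite alphabet $A$ and two sets $F_1,F_2\subseteq A\times A$ of forbidden pairs. For $S=\mathbb Z^2$ or $S=\mathbb N^2$, a colouring $c\colon S\to A$ is *valid* if
$$(c(z),c(z+e_i))\notin F_i\qquad\text{for all } z\in S \text{ and } i=1,2.$$
The problem is to decide whether $\mathbb Z^2$ has a valid colouring.

**Theorem 2** (Berger [4]). *The classical domino problem is $\Pi^0_1$-complete.*

A valid colouring $c$ of $\mathbb N^2$ yields one of $\mathbb Z^2$. Indeed, the maps $z\mapsto c(z+(k,k))$ are defined on quadrants that exhaust $\mathbb Z^2$ as $k\to\infty$. As $A$ is finite, a subsequence converges pointwise, and its limit is valid.

### 2.2 Geometric tilings

Definitions 3, 4 and 6 follow [8].

**Definition 3** (Tilings and patterns). A *shape* is a closed topological disk in $\mathbb R^2$. Given a finite set $\mathcal T$ of shapes, a *$\mathcal T$-tiling* is a covering of the plane by translates of these shapes with pairwise disjoint interiors. A *pattern* $P$ is a finite set of shapes with pairwise disjoint interiors whose union $\operatorname{supp}(P)$ is simply connected. It *appears* in a tiling $T$ if some translate of $P$ is a subset of $T$. It appears in a set of tilings if it appears in one of them.

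**Definition 4** (FLC). A set $X$ of $\mathcal T$-tilings has *finite local complexity* if, for each compact set $K$, the patterns that appear in $X$ and have support in $K$ form finitely many translation classes.

Throughout, we choose the unit of length so that **every shape of $\mathcal T$ has diameter less than $1/2$**. The interior of a shape is connected and dense in that shape. In particular, the interior of one shape of a tiling meets no other shape of that tiling.

The next proposition is the usual filling of holes, also used in [8]. It is needed only because of the convention that patterns are simply connected.

**Proposition 5.** *For every $\mathcal T$-tiling $T$ and every $x\in\mathbb R^2$, there is a pattern $P\subseteq T$ with $B(x,2)\subseteq\operatorname{supp}(P)\subseteq B(x,3)$.*

*Proof.* By comparing areas, a bounded set meets only finitely many shapes of $T$. Let $K$ be the union of those that meet $B(x,2)$. It is compact and connected, and $B(x,2)\subseteq K\subseteq B(x,3)$. Let $K'$ be the union of $K$ and the bounded components of $\mathbb R^2\setminus K$. Then $K'$ is a compact connected subset of $B(x,3)$ with connected complement.

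A shape of $T$ that is not contained in $K$ has its interior in a single component $V$ of $\mathbb R^2\setminus K$, so it lies in $V\cup K$. Hence $K'$ is the union of a finite set $P\subseteq T$. As a finite union of closed disks, $K'$ is locally connected. A compact, connected and locally connected plane set with connected complement is contractible [5, Chapter V], so $P$ is a pattern. ∎

### 2.3 The domino problem on a set of tilings

A *tile* is a shape with a label. Tilings and patterns made of tiles are defined as above, and $\pi$ denotes the map that erases labels.

**Definition 6** (Domino problem on $X$). Fix a set $X$ of $\mathcal T$-tilings.

- **Input:** a finite alphabet $\Sigma$, a tileset $\mathbf T\subseteq\mathcal T\times\Sigma$ and a finite set $G$ of $\mathbf T$-patterns.
- **Question:** is there a $\mathbf T$-tiling $T'$ with $\pi(T')\in X$ that *avoids* $G$, meaning that no pattern of $G$ appears in it?

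A $\mathbf T$-pattern is given by a name for its underlying geometric pattern, together with its labels. The naming scheme is irrelevant here, since the reduction uses only a fixed finite list of geometric patterns.

## 3 The domino problem is undecidable under finite local complexity

**Theorem 7** (Main result of [8]). *For every non-empty set $X$ of $\mathcal T$-tilings with finite local complexity, the domino problem on $X$ is $\Pi^0_1$-hard, and hence undecidable.*

The set $X$ need not be closed or invariant under translations. Neither $X$ nor its shapes are assumed to be computable.

Let $(A,F_1,F_2)$ be an instance of the classical domino problem. We define a tileset $\mathbf T$ and a set $G$ of forbidden patterns, and then show that the two instances have the same answer.

### 3.1 Tiles with pointers

Choose an interior point in each shape of $\mathcal T$, making one choice per translation class, and carry it along under translations. We call it the *mark* of the shape. In a tiling or a pattern, a mark lies in no shape but its own, so we refer to tiles by their marks.

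**Definition 8** (Windows). A *window* is a pattern $W$ that appears in $X$, has a mark at $0$, and satisfies $B(0,2)\subseteq\operatorname{supp}(W)\subseteq B(0,3)$.

By FLC the windows form finitely many translation classes. A pattern has finitely many translates with a mark at $0$, so there are finitely many windows. Hence the set
$$D=\{u\in B(0,2) : u \text{ is a mark of some window}\}$$
is finite. For every $T\in X$ and every mark $x$ of $T$:

- **(W1)** some window $W$ satisfies $W+x\subseteq T$, by Proposition 5;
- **(W2)** for any such $W$, every mark of $T$ in $B(x,2)$ is a mark of $W+x$, because $W+x$ covers $B(x,2)$.

In particular, $y-x\in D$ for every mark $y$ of $T$ in $B(x,2)$.

The alphabet and the tileset are
$$\Sigma=A\times D\times D,\qquad \mathbf T=\mathcal T\times\Sigma .$$
We write $(a(x),u_1(x),u_2(x))$ for the label of the tile with mark $x$. The vectors $u_1(x)$ and $u_2(x)$ are its *pointers*, and their *targets* are the points
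$$f_i(x)=x+u_i(x)\in B(x,2),\qquad i=1,2.$$

### 3.2 Forbidden patterns

**Definition 9** (Correct marks). A mark $x$ of a $\mathbf T$-tiling or of a $\mathbf T$-pattern is *correct* if

1. $f_1(x)$ and $f_2(x)$ are marks;
2. $f_1(f_2(x))=f_2(f_1(x))$, as points of the plane;
3. $(a(x),a(f_i(x)))\notin F_i$ for $i=1,2$.

Let $G$ be the finite set of all $\Sigma$-labelled windows in which the mark $0$ is not correct.

**Lemma 10.** *A $\mathbf T$-tiling $T'$ with $\pi(T')\in X$ avoids $G$ if and only if all its marks are correct.*

*Proof.* The correctness of a mark $x$ depends only on the marks in $B(x,2)$ and their labels, and it is preserved by translations. So by (W2), whenever a labelled window $W$ satisfies $W+x\subseteq T'$, the mark $x$ is correct in $T'$ exactly when $W\notin G$. Every appearance of a labelled window has this form for some mark $x$, and by (W1) there is such an appearance at every mark. ∎

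The pair $(\mathbf T,G)$ is computable from $(A,F_1,F_2)$. To see this, number the elements of $D$. For each window and each assignment of pointers to its shapes, record whether conditions 1 and 2 hold at $0$. If they do, record also which shapes have the marks $0$, $f_1(0)$ and $f_2(0)$. This finite table does not depend on the instance, so it can be built into the algorithm. The algorithm only has to run through the assignments of letters and test condition 3.

### 3.3 Equivalence of the two instances

We show that $\mathbb Z^2$ has a valid colouring if and only if some tiling of $X$ has a $\Sigma$-labelling in which all marks are correct. Together with Lemma 10 and Theorem 2, this proves Theorem 7.

*Proof* ($\Rightarrow$). Let $c$ be a valid colouring of $\mathbb Z^2$, and take any $T\in X$. For each $z\in\mathbb Z^2$, choose a shape of $T$ containing $z$ and let $s(z)$ be its mark. For each mark $x$, choose a nearest point $p(x)\in\mathbb Z^2$. Then
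$$\|s(z)-z\|<\tfrac12\qquad\text{and}\qquad\|p(x)-x\|\le\tfrac12 .$$
The lattice points $p(s(z))$ and $z$ are therefore at distance less than $1$, so $p(s(z))=z$. Define
$$a(x)=c(p(x)),\qquad f_i(x)=s(p(x)+e_i). \tag{$*$}$$

The point $f_i(x)$ is a mark at distance less than $\frac12+1+\frac12=2$ from $x$, so $u_i(x)=f_i(x)-x$ belongs to $D$. Thus $(*)$ defines a $\Sigma$-labelling of $T$ that satisfies condition 1. Since $p(f_i(x))=p(x)+e_i$, we also have
$$f_1(f_2(x))=s(p(x)+e_1+e_2)=f_2(f_1(x))$$
and
$$\bigl(a(x),a(f_i(x))\bigr)=\bigl(c(p(x)),c(p(x)+e_i)\bigr)\notin F_i .$$
These are conditions 2 and 3. ∎

*Proof* ($\Leftarrow$). Suppose that all marks of a labelled tiling are correct. By conditions 1 and 2, $f_1$ and $f_2$ are commuting maps from the set of marks to itself. Choose a mark $x$ and put
$$x_{m,n}=f_1^m(f_2^n(x)),\qquad c(m,n)=a(x_{m,n})\qquad\text{for }(m,n)\in\mathbb N^2 .$$
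Then $x_{m+1,n}=f_1(x_{m,n})$ and, by commutation, $x_{m,n+1}=f_2(x_{m,n})$. By condition 3, $c$ is a valid colouring of $\mathbb N^2$. As recalled in Section 2.1, it follows that $\mathbb Z^2$ has a valid colouring. ∎

**Remark 11** (Higher dimensions). The proof also applies to FLC tilings of $\mathbb R^d$, $d\ge2$, by topological balls, when patterns are not required to be simply connected. In Proposition 5, take the shapes that meet $B(x,2)$. Define $s$ and $p$ using $\mathbb Z^d$, and in $(*)$ evaluate $c$ at the first two coordinates of $p(x)$. Nothing else changes.

### 3.4 What replaces the quasi-isometry

Laying a lattice over the tiling in the direction ($\Rightarrow$) is the starting point of [8]. There, as in [2], the rules ensure that every allowed labelling carries geometric information relating the tiling to $\mathbb Z^2$, and most of the work goes into enforcing and decoding that information. Our rules allow labellings in which $(m,n)\mapsto x_{m,n}$ is far from injective and misses most of the tiling. Such labellings are harmless, because they still yield a valid colouring. That a homomorphic image of the grid suffices is a familiar device in undecidability proofs in logic; see for instance [10].

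The closest earlier argument is Jeandel's [9]. Definition 9 and the direction ($\Leftarrow$) are his construction, written for the monoid $\mathbb N^2$ and with the marks of a tiling in place of a group. He points out himself that monoids can be used. Bartholdi and Salo [3] later developed a general theory of simulations between labelled graphs.

For the direction ($\Rightarrow$), Jeandel assumes a free action by bijections of bounded displacement. Formula $(*)$ removes the need to construct such bijections on a tiling. It is the standard way of transporting an action through a quasi-isometry, which in general preserves relations only up to a bounded error. Here the lattice is coarser than the tiles, whereas in [8] it is finer. This choice gives $p\circ s=\mathrm{id}$, so the two transported maps commute exactly.
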